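\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newtheorem{fact}{Fact}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\lang}{\mathcal L}
\newcommand{\rot}{\mathsf{rot}}
\newcommand{\swp}{\mathsf{swap}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\kil}{\mathsf{kill}}
\newcommand{\mrk}{\mathsf{mark}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\reach}{\mathrm{reach}}
\newcommand{\word}[1]{\langle #1\rangle}
\newcommand{\restate}[3]{\par\medskip\noindent{\bf #1~\ref{#2}.} {\em #3}}

\title{The Breakpoint Construction is Optimal,\\ even for Probabilistic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact cost of making a nondeterministic B\"uchi automaton
limit-deterministic or probabilistic. For automata with $n\geq2$ states and
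acceptance on transitions, it is $3^n-2^n+n$ states in both cases, already over
five letters. The best previous lower bound was $\Omega(2^n)$. More generally,
the cost for Rabin automata with $k$ pairs is exactly $k(3^n-2^n)+n$. The base
$3$ cannot be lowered by giving the probabilistic automaton an arbitrary Muller
condition.

We also show that randomness does help in complementation. A probabilistic
B\"uchi automaton with $n$ states has a complement with $O(n3^n)$ states,
whereas the known construction uses $2^{\Theta(n\log n)}$. The new bound is
optimal up to the base of the exponent.
\end{abstract}

\section{Introduction}

Nondeterministic B\"uchi automata are a compact way of specifying infinite
behaviours, but many algorithms cannot use them directly. Full determinization
is expensive, and often unnecessary. It may be enough for the automaton to be
\emph{limit-deterministic}, which means that an accepting run makes all its
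choices before its first accepting transition. Such automata were introduced
for verifying probabilistic systems \cite{vardi,cy}. They are now also used in
quantitative model checking \cite{hahn,sickert} and as an intermediate step in
complementation \cite{ncsb}.

The standard way of obtaining one is the \emph{breakpoint construction} of
Courcoubetis and Yannakakis \cite{cy}. After an initial guess, it maintains a
set $S$ of states together with the subset $B$ of those that have recently seen
an accepting transition. Its size is often quoted as $4^n$, and it is $O(3^n)$
since $B\subseteq S$. Tight bounds are known for the complementation
\cite{yan,schewe} and determinization \cite{cz} of B\"uchi automata. For
limit-determinization we know of no lower bound beyond the $\Omega(2^n)$ that
accounts for the set $S$ alone.

The same gap arises for \emph{probabilistic B\"uchi automata} \cite{bg,jacm},
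which resolve their choices by tossing coins, and accept a word when its
accepting runs have positive probability. Every limit-deterministic automaton
can be read as a probabilistic one, and this is how Baier and Gr\"o{\ss}er
translate nondeterministic automata into their model. They proved that
$\Omega(2^n)$ states can be necessary. There is reason to hope for a
translation that avoids breakpoints: a probabilistic automaton can replace
bookkeeping by random spot checks, and it can be exponentially smaller than any
equivalent nondeterministic Streett automaton \cite{bg,survey}.

We close both gaps. In the worst case not a single state of the breakpoint
construction can be saved, with or without randomness
(Theorem~\ref{thm:exact}).

A lower bound has to overcome two difficulties. First, the automaton may guess
a convenient property of the input and only check that property. Second, the
usual method of splicing accepting runs does not apply to probabilistic
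automata, since a run spliced infinitely often may belong to a null set. We
deal with the first difficulty by inserting long stretches of non-accepting
input. These drive the automaton into a \emph{trap}, from which it can accept
only after it has seen real evidence of acceptance. We then keep the evidence
pending during a long sequence of \emph{shuffles}, which defeats spot checks.
The state reached afterwards must determine both $S$ and $B$, and this can be
shown by splicing \emph{finite} paths only.

Finally, we turn to complementation, the other exponential construction in the
theory of probabilistic B\"uchi automata. The operator of Baier, Bertrand and
Gr\"o{\ss}er \cite{bbg,jacm} keeps an ordered list of up to $n$ sample runs,
and so it has $2^{\Theta(n\log n)}$ states. We show that an unordered set of
sample runs and a single probe suffice. Thus complementation costs
$2^{\Theta(n)}$ states (Theorem~\ref{thm:compl}), in contrast with the
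$2^{\Theta(n\log n)}$ needed for nondeterministic automata. All proofs are
given in the appendix.

\paragraph{Related work.}
Breakpoints go back to Miyano and Hayashi \cite{mh}. Our upper bound is the
construction of \cite{cy} in its transition-based form (cf.\ \cite{hahn}); we
recall it only to fix the count. For removing alternation, a different problem,
the base $3$ was shown optimal in \cite{bkr}. Our hard automata follow the full
automata technique \cite{yan}. Repeating a factor more and more often so as to
reach recurrent states is a familiar device for probabilistic automata
\cite{bbg,go}. Our complementation combines the sample runs of \cite{bbg} with
a set of safe runs, as used for limit-deterministic automata in \cite{ncsb}.
Checking one random obligation at a time also occurs in the translation from
Streett to B\"uchi acceptance of \cite{bg}.

\section{Preliminaries}

\paragraph{Automata.}
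Let $[n]=\{1,\dots,n\}$. An \emph{automaton} is a tuple
$\A=(Q,\Sigma,I,\Delta,\alpha)$, with finite sets $Q$ of states and $\Sigma$ of
letters, initial states $I\subseteq Q$, transitions
$\Delta\subseteq Q\times\Sigma\times Q$, and acceptance condition
$\alpha\subseteq 2^\Delta$. A \emph{path} is a sequence of consecutive
transitions, and a \emph{run} is an infinite path starting in $I$. An infinite
path is \emph{accepting} if the set of transitions that it takes infinitely
often is in $\alpha$. The language $\lang(\A)$ consists of the words with an
accepting run. For $\Gamma\subseteq\Delta$, let $\Gamma(S,a)$ be the set of
targets of the $a$-transitions in $\Gamma$ that start in $S$.

An arbitrary $\alpha$ is a \emph{Muller} condition. A \emph{B\"uchi} condition
consists of the sets that meet a given set $F$ of \emph{accepting transitions}.
A \emph{Rabin} condition with pairs $(E_1,F_1),\dots,(E_k,F_k)$ consists of the
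sets that, for some $i$, avoid $E_i$ and meet $F_i$. A \emph{parity} condition
gives each transition a priority in $[2k]$, and consists of the sets whose
largest priority is even. It is a Rabin condition with $k$ pairs, and for $k=1$
it is a B\"uchi condition.

A B\"uchi automaton is \emph{limit-deterministic} (an LDBA) if there is a set
$D$ of states, closed under transitions, such that all accepting transitions
start in $D$ and each state of $D$ has at most one transition per letter.

\paragraph{Probabilistic automata.}
A \emph{probabilistic automaton} is an automaton with a distribution of support
$I$ and a positive probability on each transition. For each state and letter
the probabilities sum to at most $1$, and with the remaining probability the
run \emph{dies}. Its language consists of the words whose accepting runs have
positive probability. A probabilistic automaton with a B\"uchi condition is a
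PBA. The PBA of \cite{bg,jacm}, which have accepting states and sums in
$\{0,1\}$, are a special case.

An accepting run of an LDBA makes only finitely many choices. Hence:

\begin{fact}[\cite{bg}]\label{fact:ldba}
Resolving the choices of an LDBA uniformly at random gives a PBA with the same
states and the same language.
\end{fact}

\section{The breakpoint construction}\label{sec:upper}

Let $\A$ be a Rabin automaton with $n$ states and $k$ pairs, and let
$\Delta_i=\Delta\setminus E_i$. A \emph{configuration} is a triple $(i,S,B)$
with $i\in[k]$ and $B\subsetneq S\subseteq Q$. There are $k(3^n-2^n)$
configurations.

The LDBA $\B$ consists of the configurations and of a copy of $\A$, which
contains the initial states and has no accepting transitions. For each
$(q,a,q')\in\Delta$ and $i\in[k]$, there is a non-accepting $a$-transition from
$q$ to $(i,\{q'\},\emptyset)$. To read $a$ from $(i,S,B)$, compute
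\[
 S'=\Delta_i(S,a),\qquad B'=\Delta_i(B,a)\cup(\Delta_i\cap F_i)(S,a).
\]
If $S'=\emptyset$, there is no transition. If $B'\neq S'$, the automaton moves
to $(i,S',B')$. Otherwise it moves to $(i,S',\emptyset)$. Transitions of the
last kind are called \emph{breakpoints}, and they are the accepting ones.

\begin{theorem}[after \cite{cy}]\label{thm:upper}
$\B$ is an LDBA with $k(3^n-2^n)+n$ states, and $\lang(\B)=\lang(\A)$.
\end{theorem}

\section{Traps and shuffles}\label{sec:traps}

In this section we define the hard automata, and we develop the technique
behind both lower bounds of Section~\ref{sec:lower}. Fix $n\geq2$ and $k\geq1$.

\subsection{The hard automata}

The parity automaton $\A_{n,k}$ has states $[n]$, initial state $1$, and the
following $2k+3$ letters. A state that is not mentioned has just a self-loop.
\begin{itemize}
\item $\rot$ leads from each $q$ to $q+1$, cyclically.
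\item $\swp$ exchanges $1$ and $2$.
\item $\cpy$ leads from $1$ to both $1$ and $2$, and has no transition from $2$.
\item $\kil$ has no transition from $1$.
\item $\mrk_p$, for $2\leq p\leq 2k$, has a self-loop of priority $p$ on $1$.
\end{itemize}
All other transitions have priority $1$. In particular, $\A_{n,1}$ is a B\"uchi
automaton over five letters. A word is \emph{plain} if it contains no letter
$\mrk_p$.

\begin{lemma}\label{lem:plain}
For distinct states $q_1,\dots,q_l$ and disjoint sets
$X_1,\dots,X_l\subseteq[n]$, there is a nonempty plain word
$\word{q_1\mapsto X_1,\dots,q_l\mapsto X_l}$ that leads from each $q_j$ to
exactly the states in $X_j$, and has no path from any other state.
\end{lemma}

Let $\reach(u)$ be the set of states reachable from $1$ over a nonempty word
$u$. Each state has at most one incoming transition per letter, so each
$q\in\reach(u)$ is reached by a unique path. The largest priority on this path
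is the \emph{weight of $q$ after $u$}. We call $u$ a \emph{block} if
$\reach(u)=\{1\}$; its weight is then the weight of $1$. The following is
immediate.

\begin{fact}\label{fact:blocks}
A finite product of blocks is a block, whose weight is the largest weight of a
factor. An infinite product of blocks is in $\lang(\A_{n,k})$ iff the largest
weight occurring infinitely often is even.
\end{fact}

A \emph{selector} of $s$ is any plain word that leads from $s$ to exactly
$\{1\}$ and has no path from any other state, such as
$\sel_s=\word{s\mapsto\{1\}}$. Let $f$ be a selector of $s$. If
$s\in\reach(u)$, then $uf$ is a block whose weight is that of $s$ after $u$.
Otherwise $\reach(uf)=\emptyset$.

A word $u$ has \emph{type} $(i,S,B)$ if $\reach(u)=S$, the states in $B$ have
weight $2i$, and those in $S\setminus B$ have weight $1$. Every configuration
is the type of some word: start with $\word{1\mapsto S}$ and, for each
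$y\in B$, append $\pi\,\mrk_{2i}\,\pi$, where the plain word $\pi$ exchanges
$1$ and $y$ and fixes the other states.

\subsection{Traps}

Until the end of Section~\ref{sec:lower}, let $\PP$ be a probabilistic Muller
automaton with $\lang(\PP)=\lang(\A_{n,k})$. We may assume that from every
state some word is accepted with positive probability, since the other states
can be deleted. We add an absorbing state $\bot$, which receives the runs that
die. It is not counted as a state, and runs that enter it are rejecting. Now
every path of $\PP$ can be extended over every word, and our assumption gives:

\begin{fact}\label{fact:alive}
If a path of $\PP$ over $u$ starts in an initial state and does not end in
$\bot$, then $\reach(u)\neq\emptyset$.
\end{fact}

Let $i\in[k]$. A block is \emph{$i$-neutral} if its weight is below $2i$. Draw
an edge from $p$ to $p'$ if $\PP$ has a path from $p$ to $p'$ over an
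$i$-neutral block. This relation is transitive, and every state has a
successor. An \emph{$i$-trap} is a bottom strongly connected component $K$ of
this graph. Thus every path from $K$ over an $i$-neutral block ends in $K$, and
any two states of $K$ are joined by such a path. Let $T_i(K)$ be the set of
transitions occurring on these paths. The trap is \emph{live} if
$K\neq\{\bot\}$ and some, hence every, state of $K$ is reachable from an
initial state over a block.

Call a path over an $i$-neutral block \emph{complete} if it ends in an $i$-trap
$K$ and contains every transition of $T_i(K)$.

\begin{lemma}\label{lem:h}
There is a block $h_i$ of weight $2i-1$ over which every state has a complete
path.
\end{lemma}

Repeating $h_i$ forever gives a rejected word on which a trap almost surely
uses all its transitions infinitely often. This yields the next lemma.

\begin{lemma}\label{lem:reject}
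If $K$ is a live $i$-trap, then $T_i(K)$ does not belong to the acceptance
condition. In particular, if $\PP$ is a PBA, then $T_i(K)$ contains no
accepting transition.
\end{lemma}

\subsection{Shuffles}

Suppose that $\PP$ starts in a trap and reads a word of type $(i,S,B)$ with
$B\neq\emptyset$. It must wait before accepting, because the input may still
select a state outside $B$. It could try to save space by remembering only a
random element of $B$, in the hope that this one survives. We rule this out
with the \emph{shuffles}
\[
 e_{x,y}=\word{x\mapsto S\setminus B,\ y\mapsto B}
 \qquad (x\in S\setminus B,\ y\in B).
\]
A shuffle preserves the type $(i,S,B)$, but it rebuilds the whole of $B$ from a
single element. A state of $\PP$ is \emph{recurrent} for $(S,B)$ if it lies in
a bottom strongly connected component of the graph whose edges are given by the
paths over shuffles. With longer and longer repetitions, the probabilities of
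missing a trap or a recurrent state become summable.

\begin{lemma}\label{lem:run}
Let $u$ have type $(i,S,B)$, where $\emptyset\neq B\subsetneq S$, and let $v$
be a selector of a state in $B$. There are a product $z$ of shuffles and an
accepting run of $\PP$ over
\[
 (h_i\,u\,z\,v)\,(h_i^2\,u\,z^2\,v)\,(h_i^3\,u\,z^3\,v)\cdots
\]
such that, for all large enough $m$:
\begin{enumerate}
\item[(a)] the factor $h_i^m$ is read along a complete path, which ends in a
state $p_m$ of a live $i$-trap $K_m$;
\item[(b)] the factor $uz^m$ is read using only transitions of $T_i(K_m)$, and
it leads to a state $d_m$ that is recurrent for $(S,B)$.
\end{enumerate}
\end{lemma}

\section{Lower bounds}\label{sec:lower}

We use Lemma~\ref{lem:run} to find the configurations of the breakpoint
construction inside $\PP$.

\subsection{B\"uchi acceptance}

In this subsection $\PP$ is a PBA.

\begin{definition}
A state $d\neq\bot$ is a \emph{witness} for the configuration $(i,S,B)$ if the
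following hold.
\begin{enumerate}
\item[(W1)] There is a path from a live $i$-trap to $d$ over a word of type
$(i,S,B)$.
\item[(W2)] For each $s\in S$ there are a selector $f$ of $s$, a block $g$ of
weight at most $2i$, and a path from $d$ over $fg$ that avoids $\bot$ and
contains an accepting transition. If $s\in B$, then $g$ can be chosen
$i$-neutral.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exists}
Every configuration has a witness.
\end{lemma}

Condition (W2) says that $d$ relies on all states of $S$ being reachable, and
on all states of $B$ being marked. If $d$ could be reached from a trap with an
element of $B$ unmarked, that trap would contain an accepting transition.

\begin{lemma}\label{lem:unique}
No state is a witness for two configurations.
\end{lemma}

It remains to account for the nondeterministic part. A witness cannot accept
while an unmarked state is still alive, so some other state has to guess that
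the unmarked state can be ignored.

\begin{lemma}\label{lem:extra}
At least $n$ states of $\PP$ are not witnesses.
\end{lemma}

The three lemmas give $k(3^n-2^n)+n$ distinct states. Together with
Fact~\ref{fact:ldba} and Theorem~\ref{thm:upper}, this proves our main result.

\begin{theorem}\label{thm:exact}
Let $n\geq2$ and $k\geq1$. Every Rabin automaton with $n$ states and $k$ pairs
has an equivalent LDBA, and an equivalent PBA, with $k(3^n-2^n)+n$ states. No
LDBA or PBA with fewer states recognizes the language of the parity automaton
$\A_{n,k}$. In particular, the exact cost for B\"uchi automata is $3^n-2^n+n$.
\end{theorem}

Placing acceptance on states changes only the constant factor.

\begin{corollary}\label{cor:states}
Let $n\geq3$. If both the input and the output have accepting states, the cost
of turning an $n$-state B\"uchi automaton into an LDBA or a PBA lies between
$3^{n-1}-2^{n-1}+n-1$ and $3^n+n-1$.
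\end{corollary}

\subsection{Arbitrary acceptance conditions}

A Muller automaton has no accepting transitions to look for. However, the run
of Lemma~\ref{lem:run} must keep leaving its current trap, or using transitions
foreign to it, and these events can play the same role. We lose a factor of at
most two in making sure that the traps under comparison coincide.

\begin{theorem}\label{thm:muller}
Every probabilistic Muller automaton recognizing $\lang(\A_{n,1})$ has at least
$(3^n-1)/2$ states.
\end{theorem}

\section{Complementing probabilistic automata}\label{sec:compl}

Spot checks fail above because the only surviving path of a nondeterministic
automaton may be very unlikely to be sampled. When the input automaton is
itself probabilistic, sampling gives each set of runs exactly the weight that
matters for acceptance. We exploit this for complementation.

Let $\A$ be a PBA with states $Q$, where $|Q|=n$. The PBA $\C$ keeps the set
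$R$ of reachable states of $\A$, starting from $R=I$. It begins in a
\emph{waiting} state $R$. On letter $a$ it computes $R'=\Delta(R,a)$. With
probability $1/2$ it moves to the waiting state $R'$. Otherwise it picks
$S\subseteq R'$ uniformly at random and moves to $(R',S,*)$.

The \emph{checking} states are the triples $(R,S,x)$ with $S\subseteq R$ and
$x\in(R\setminus S)\cup\{*\}$. The set $S$ holds sample runs that should never
accept again. The \emph{probe} $x$ is one more sample run, which should
eventually die or join them. On letter $a$, the automaton draws for each
$q\in Q$, independently and with the probabilities of $\A$, an $a$-successor
$\varphi(q)\in Q\cup\{\bot\}$, where $\bot$ stands for dying. If
$(q,a,\varphi(q))$ is accepting for some $q\in S$, then $\C$ dies. Otherwise it
moves to $(R',S',x')$, where $R'=\Delta(R,a)$,
$S'=\varphi(S)\setminus\{\bot\}$, and:
\begin{itemize}
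\item if $x\neq *$, then $x'=\varphi(x)$ when $\varphi(x)\in R'\setminus S'$,
and $x'=*$ otherwise;
\item if $x=*$, then $x'$ is drawn uniformly from $(R'\setminus S')\cup\{*\}$.
\end{itemize}
The accepting transitions are those that start in a state with $x=*$.

\begin{theorem}\label{thm:compl}
$\C$ has $(n+3)3^{n-1}+2^n$ states and recognizes
$\Sigma^\omega\setminus\lang(\A)$. Conversely, for each $n\geq2$ there is an
$n$-state PBA over five letters such that every PBA for its complement has at
least $2^n$ states.
\end{theorem}

\section{Conclusions and Future Work}

We have shown that the breakpoint construction is exactly optimal for
translating B\"uchi, parity and Rabin automata into limit-deterministic or
probabilistic B\"uchi automata. We have also shown that complementing the
latter costs $2^{\Theta(n)}$ states.

Some questions remain. We have not determined the base of the exponent for
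complementation, which lies between $2$ and $3$. We do not know whether Muller
acceptance can really save the factor of two left by
Theorem~\ref{thm:muller}. Finally, exact bounds for generalized B\"uchi inputs
would be of interest, since these arise when translating temporal logic.

\newpage
\appendix

\section{Proofs for Section~\ref{sec:upper}}

\restate{Theorem}{thm:upper}{$\B$ is an LDBA with $k(3^n-2^n)+n$ states, and
$\lang(\B)=\lang(\A)$.}

\begin{proof}
Only the equality of languages needs an argument. Consider an accepting run of
$\B$. It enters a configuration $(i,\{q\},\emptyset)$ at some time $t_0$, where
$q$ is reachable in $\A$ at that time, and it completes breakpoints at times
$t_1<t_2<\cdots$. Write $(i,S_t,B_t)$ for its state at time $t\geq t_0$. Every
state of $S_{t_{l+1}}$ is reached from a state of $S_{t_l}$, over the factor
between these times, by a path that avoids $E_i$ and meets $F_i$. K\"onig's
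Lemma gives an accepting run of $\A$.

Conversely, let $q_0q_1\cdots$ be the states of a run of $\A$ that meets $F_i$
infinitely often and avoids $E_i$ from time $j_0\geq1$ on. For
$j_0\leq j\leq t$, let $X^j_t$ be the set of states reachable at time $t$ from
$q_j$ at time $j$, using $\Delta_i$. If $j\leq j'\leq t$, then
$q_t\in X^{j'}_t\subseteq X^j_t$.

We claim that, for some $j\geq j_0$, every $j'>j$ has a time $t\geq j'$ with
$X^{j'}_t=X^j_t$. Otherwise there are $j_0<j_1<\dots<j_n$ such that
$X^{j_{l+1}}_t\subsetneq X^{j_l}_t$ for all $t\geq j_{l+1}$. At $t=j_n$ this is
a strictly decreasing chain of $n+1$ nonempty subsets of $Q$, which is
impossible.

Let $\B$ follow the run and enter $(i,\{q_j\},\emptyset)$ at time $j$. Then
$S_t=X^j_t\neq\emptyset$ for all $t\geq j$. Suppose that there is no breakpoint
after some time $t_0\geq j$. Choose $j'>t_0$ such that the transition from
$q_{j'-1}$ to $q_{j'}$ is in $F_i$. Then $B_t\supseteq X^{j'}_t$ for all
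$t\geq j'$. By the claim $B_t=S_t$ for some $t$, a contradiction. \qed
\end{proof}

\section{Proofs for Section~\ref{sec:traps}}

\restate{Lemma}{lem:plain}{For distinct states $q_j$ and disjoint sets $X_j$,
there is a nonempty plain word that leads from each $q_j$ to exactly $X_j$, and
has no path from any other state.}

\begin{proof}
For a word $u$, let $\gamma_u(q)$ be the first state of the unique path over
$u$ that ends in $q$, if there is one. This is a partial map on $[n]$, and
$\gamma_{uv}=\gamma_u\circ\gamma_v$. We need the partial map that sends each
$X_j$ to $q_j$ and is undefined elsewhere. We show that plain words realize
every partial map.

The letters $\rot$ and $\swp$ give all permutations. The conjugates of
$\gamma_{\cpy}$ are the maps $\gamma_{b\to a}$, for $a\neq b$, which send $b$
to $a$ and fix everything else. Let $\gamma$ be a total map with
$\gamma(a)=\gamma(b)$ and $a\neq b$. Obtain $\gamma'$ from $\gamma$ by sending
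$b$ to a point outside the image of $\gamma$. Then
$\gamma=\gamma'\circ\gamma_{b\to a}$, and $\gamma'$ has a larger image. By
induction we obtain all total maps. Composing with conjugates of
$\gamma_{\kil}$ removes any chosen points from the domain. Appending $\rot^n$
makes the word nonempty. \qed
\end{proof}

\restate{Lemma}{lem:h}{There is a block $h_i$ of weight $2i-1$ over which every
state has a complete path.}

\begin{proof}
Every path over an $i$-neutral block can be extended to a complete one. Indeed,
first move to an $i$-trap $K$. Then, for each transition of $T_i(K)$, move
within $K$ to the start of a path over an $i$-neutral block that contains it,
and follow that path. Moreover, every extension of a complete path over an
$i$-neutral block is complete, since it ends in the same trap.

Enumerate the states as $r_1,\dots,r_N$, and let $g_0$ be a block of weight
$2i-1$: take $\sel_1$ if $i=1$, and $\mrk_{2i-1}$ otherwise. Given $g_{j-1}$,
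take any path from $r_j$ over it, extend this to a complete path, and let $g_j$
be the word read. Then $h_i=g_N$ is as required. \qed
\end{proof}

Let $\eta>0$ be the least probability, over all starting states, that $h_i$ is
read along a complete path. If one factor of $h_i^m$ is read along a complete
path, then so is $h_i^m$. Hence, from any state,
\begin{equation}\label{eq:geom}
 \Pr[\text{the path over $h_i^m$ is not complete}]\leq(1-\eta)^m .
\end{equation}

\restate{Lemma}{lem:reject}{If $K$ is a live $i$-trap, then $T_i(K)$ does not
belong to the acceptance condition.}

\begin{proof}
Let the block $u_0$ lead from an initial state to $K$. By
Fact~\ref{fact:blocks}, $u_0h_i^\omega\notin\lang(\A_{n,k})$. With positive
probability, $\PP$ is in $K$ after $u_0$. From then on it uses only transitions
of $T_i(K)$, and it is in $K$ after each factor $h_i$. Each factor is read
along a complete path with conditional probability at least $\eta$, so almost
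surely infinitely many are. In that case the set of transitions taken
infinitely often is exactly $T_i(K)$. If this set were in the acceptance
condition, $\PP$ would accept $u_0h_i^\omega$. \qed
\end{proof}

\restate{Lemma}{lem:run}{There are a product $z$ of shuffles and an accepting
run of $\PP$ over $\prod_{m\geq1}h_i^m u z^m v$ that satisfies (a) and (b) for
all large enough $m$.}

\begin{proof}
Every state has a path over a product of shuffles to a recurrent state, and
shuffles lead from recurrent states only to recurrent states. By treating the
states one at a time, as for Lemma~\ref{lem:h}, we find one product $z$ of
shuffles over which every state has a path to a recurrent state. So there is
$\theta>0$ such that, from any state, the probability of not being in a
recurrent state after $z^m$ is at most $(1-\theta)^m$.

The word $uz^m$ has type $(i,S,B)$, and so $uz^mv$ is a block of weight $2i$.
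By Fact~\ref{fact:blocks}, the infinite word is in $\lang(\A_{n,k})$. Its
accepting runs in $\PP$ therefore have positive probability. The bounds
$(1-\theta)^m$ and \eqref{eq:geom} are summable. By the Borel--Cantelli Lemma,
almost every run satisfies the following for all large $m$: the path over
$h_i^m$ is complete, and the state after $z^m$ is recurrent. Fix an accepting
run with this property.

This run avoids $\bot$, and it reaches $p_m$ over a block. Hence $K_m$ is live,
which gives (a). Pick $x\in S\setminus B$. Then $uz^m\sel_x$ is a block of
weight $1$, and the path from $p_m$ over $uz^m$ extends to a path over this
block. So its transitions are in $T_i(K_m)$, which gives (b). \qed
\end{proof}

We record a consequence of recurrence, which is used twice below.

\begin{lemma}\label{lem:detour}
In the run of Lemma~\ref{lem:run}, let $m$ be large enough. For every $y\in B$,
there is a path from $d_m$ over a selector of $y$ that consists of a cycle at
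$d_m$ followed by the part of the run over the $m$-th factor $v$.
\end{lemma}

\begin{proof}
Pick $x\in S\setminus B$ and follow any path from $d_m$ over $e_{x,y}$. Since
$d_m$ is recurrent, we can return to $d_m$ over a possibly empty product $z'$
of shuffles. Then follow the run over $v$.

It remains to check that the plain word $e_{x,y}z'v$ is a selector of $y$. In
$\A_{n,k}$, only $x$ and $y$ have paths over $e_{x,y}$, and these lead to
$S\setminus B$ and to $B$, respectively. Each further shuffle leads from
$S\setminus B$ onto $S\setminus B$, and from $B$ onto $B$. Finally, $v$ has no
path from $S\setminus B$, and it leads from $B$ to $\{1\}$. \qed
\end{proof}

\section{Proofs for Section~\ref{sec:lower}}

\restate{Lemma}{lem:exists}{Every configuration has a witness.}

\begin{proof}
First let $B\neq\emptyset$, and take the run of Lemma~\ref{lem:run} for
$(i,S,B)$. It contains infinitely many accepting transitions. For large $m$,
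none of them occurs over $uz^m$, by (b) and Lemma~\ref{lem:reject}. So we can
fix a large $m$ such that the part of the run from $d_m$ over $vh_i^{m+1}$
contains an accepting transition. We show that $d=d_m$ is a witness. The path
from $p_m$ over $uz^m$ gives (W1).

Let $s\in B$. Take the path of Lemma~\ref{lem:detour} over a selector $f$ of
$s$, and continue along the run over the $i$-neutral block $g=h_i^{m+1}$. This
path is as required by (W2).

Let $s\in S\setminus B$, and take $f=\sel_s$. As $uz^mf$ is $i$-neutral, any
path from $d$ over $f$ ends in $K_m$. Continue to $p_m$ over an $i$-neutral
block $g'$, and then follow the run over $uz^mvh_i^{m+1}$. This gives (W2) with
the block $g=g'uz^mvh_i^{m+1}$, which has weight $2i$.

Now let $B=\emptyset$. Since $n\geq2$, we can take $K_m$ and $p_m$ as above for
the configuration $(i,\{1,2\},\{1\})$. Let $d$ be any state reached from $p_m$
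over a word $u'$ of type $(i,S,\emptyset)$. Then (W1) holds. For $s\in S$ the
block $u'\sel_s$ is $i$-neutral, so any path from $d$ over $\sel_s$ ends in
$K_m$. In particular $d\neq\bot$, and we obtain (W2) by continuing as in the
previous paragraph. \qed
\end{proof}

\restate{Lemma}{lem:unique}{No state is a witness for two configurations.}

\begin{proof}
Let $d$ be a witness for $(i,S,B)$ and for $(i',S',B')$. By (W1), there is a
path from a live $i'$-trap $K'$ to $d$ over a word $u'$ of type $(i',S',B')$.
Let the block $u_0$ lead from an initial state to the start of this path. For
$s\in S$, let $f_s$ and $g_s$ be given by (W2) for $(i,S,B)$.

There is a path from an initial state over $u_0u'f_s$ that avoids $\bot$. Since
$\reach(u_0u')=S'$, Fact~\ref{fact:alive} gives $s\in S'$. Thus
$S\subseteq S'$, and by symmetry $S=S'$.

Assume without loss of generality that $i\leq i'$. Let $s$ belong to the
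nonempty set $S\setminus B'$. Then $u'f_s$ is a block of weight $1$, and there
is a path from $K'$ over $u'f_sg_s$ that contains an accepting transition. By
Lemma~\ref{lem:reject}, $g_s$ is not $i'$-neutral. Its weight is therefore at
least $2i'$, and it is at most $2i$. Hence $i=i'$, and $s\notin B$ by the last
clause of (W2). This proves $B\subseteq B'$. As $i=i'$, the argument is
symmetric, and $B=B'$. \qed
\end{proof}

\restate{Lemma}{lem:extra}{At least $n$ states of $\PP$ are not witnesses.}

\begin{proof}
For $q\in[n]$, let
\[
 u_q=\word{1\mapsto\{q\}},\qquad t_q=\word{q\mapsto\{1,2\}}\,\mrk_2^\omega .
\]
Then $u_{q'}t_q\in\lang(\A_{n,k})$ iff $q=q'$. Choose a state $o_q$, reachable
from an initial state over $u_q$, from which $t_q$ is accepted with positive
probability. If $o_q=o_{q'}$, then $\PP$ accepts $u_{q'}t_q$, and so $q=q'$.

Suppose that $o_q$ is a witness for $(i,S,B)$. For $s\in S$, apply
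Fact~\ref{fact:alive} to $u_qf$, where $f$ is the selector from (W2). This
gives $s=q$. Hence $S=\{q\}$ and $B=\emptyset$. Let $K$ and $u$ be the trap and
the word from (W1). For every $j$, the word
\[
 u\,\word{q\mapsto\{1,2\}}\,\mrk_2^j\,\sel_2
\]
is a block of weight $1$. So every path from $o_q$ over a prefix of $t_q$ uses
only transitions of $T_i(K)$. None of these is accepting, by
Lemma~\ref{lem:reject}. This contradicts the choice of $o_q$. \qed
\end{proof}

\restate{Corollary}{cor:states}{With accepting states, the cost lies between
$3^{n-1}-2^{n-1}+n-1$ and $3^n+n-1$.}

\begin{proof}
Accepting states can always be replaced by the transitions that enter them. For
the lower bound, add to $\A_{n-1,1}$ a twin of state $1$ with the same outgoing
transitions. Redirect the $\mrk_2$-transitions of both to the twin, and make
the twin the only accepting state. The language is unchanged, and
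Theorem~\ref{thm:exact} applies. For the upper bound, give each of the $2^n-1$
configurations $(1,S,\emptyset)$ of $\B$ an accepting twin, and redirect the
breakpoints to these twins. \qed
\end{proof}

\restate{Theorem}{thm:muller}{Every probabilistic Muller automaton recognizing
$\lang(\A_{n,1})$ has at least $(3^n-1)/2$ states.}

\begin{proof}
Here $i=1$ throughout, and we omit it. Say that a path \emph{escapes} a trap
$K$ if it uses a transition outside $T(K)$ or ends outside $K$. Consider the
pairs $B\subseteq S\subseteq[n]$ with $S\neq\emptyset$ and $\min S\notin B$.
Their number is $\sum_{S\neq\emptyset}2^{|S|-1}=(3^n-1)/2$. For each pair we
find a live trap $K$ and a state $d$ such that:
\begin{enumerate}
\item[(M1)] there is a path from $K$ to $d$ over a word of type $(S,B)$;
\item[(M2)] for each $y\in B$, some path from $d$ over a selector of $y$ avoids
$\bot$ and escapes $K$.
\end{enumerate}

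Let $B\neq\emptyset$, and take the run of Lemma~\ref{lem:run}. Suppose that,
for all large $m$, the part over the $m$-th factor $v$ does not escape $K_m$.
Then $h^{m+1}$ is read from a state of $K_m$, so $K_{m+1}=K_m$. Thus the traps
are eventually equal to one trap $K$. By (b), the run eventually uses only
$T(K)$, and by (a) it uses all of $T(K)$ infinitely often. As the run is
accepting, this contradicts Lemma~\ref{lem:reject}. So the $m$-th factor $v$
escapes $K_m$ for some large $m$. Take $K=K_m$ and $d=d_m$; then (M1) is clear
and (M2) follows from Lemma~\ref{lem:detour}.

For $B=\emptyset$, take any live trap $K$, which exists by the previous case.
Let $d$ be any state reached from it over a word of type $(S,\emptyset)$.

By (M1), if $s\in S\setminus B$, then every path from $d$ over a selector of
$s$ uses only $T(K)$ and ends in $K$. In particular $d\neq\bot$. Together with
(M2), this shows that every $s\in S$ has a selector over which $d$ has a path
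avoiding $\bot$.

Suppose that $(S,B)$ and $(S',B')$ receive the same state $d$, with traps $K$
and $K'$. As in Lemma~\ref{lem:unique}, Fact~\ref{fact:alive} gives $S=S'$. A
path from $d$ over $\sel_{\min S}$ ends both in $K$ and in $K'$, and so $K=K'$.
If $y\in S\setminus B'$, then no path from $d$ over a selector of $y$ escapes
$K'$, and therefore $y\notin B$ by (M2). Hence $B\subseteq B'$, and by symmetry
$B=B'$. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:compl}}

There are $2^n$ waiting states, $3^n$ checking states with $x=*$, and
$n3^{n-1}$ other checking states. This gives the stated size.

Fix a word $w=a_0a_1\cdots$, and let $R_t$ be the set of states of $\A$
reachable over $a_0\cdots a_{t-1}$. For all $t\geq0$ and $q\in Q$, draw
independently an $a_t$-successor $\varphi_t(q)\in Q\cup\{\bot\}$. We realize
the run of $\C$ on $w$ by using $\varphi_t$ for the step from time $t$ to time
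$t+1$, and independent \emph{auxiliary coins} for its other choices.

For $q\in R_t$, the \emph{thread} of $(q,t)$ is the path obtained by applying
$\varphi_t,\varphi_{t+1},\dots$ to $q$, until $\bot$ is drawn, if ever. It is
distributed as the path of $\A$ from $q$ over $a_ta_{t+1}\cdots$. Two threads
that \emph{meet}, that is, are in the same state at the same time, agree from
then on. Let $\nu_t(q)$ be the probability that the thread of $(q,t)$ is
accepting, and let $\rho$ be the acceptance probability of $w$ in $\A$. For
every $t$,
\begin{equation}\label{eq:value}
 \rho=\sum_{q\in R_t}\Pr[\text{$\A$ is in $q$ at time $t$}]\cdot\nu_t(q),
\end{equation}
where the coefficients are positive and sum to at most $1$.

\begin{lemma}
If $\rho=0$, then $w\in\lang(\C)$.
\end{lemma}

\begin{proof}
By \eqref{eq:value}, all values $\nu_t(q)$ are $0$. There are countably many
threads, so almost surely none is accepting. Among any $n+1$ infinite threads,
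two meet. Take a maximal family of infinite threads no two of which meet. It is
finite, so there is a time $t\geq1$ by which all its members have started, and
after which they take no accepting transition.

Consequently, almost surely there are $t\geq1$ and $S\subseteq R_t$ for which
the following event $G(t,S)$ holds: the threads of $(q,t)$ with $q\in S$ take
no accepting transition, and every infinite thread meets one of them. There are
countably many pairs $(t,S)$, so one of these events has positive probability.
Fix such a pair.

With positive probability, $\C$ stops waiting by entering $(R_t,S,*)$ at time
$t$. This depends only on the auxiliary coins, so it is independent of
$G(t,S)$. Suppose that both events occur. The second component of the state of
$\C$ follows the threads started in $S$, and so $\C$ never dies. Each probe
follows a thread, which either ends or meets one of those threads. In both
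cases the probe is reset to $*$. Hence $x=*$ infinitely often, and the run is
accepting. \qed
\end{proof}

\begin{lemma}
If $\rho>0$, then $w\notin\lang(\C)$.
\end{lemma}

\begin{proof}
By \eqref{eq:value}, for each $t$ we can fix $q_t\in R_t$ with
$\nu_t(q_t)\geq\rho$. Suppose that at time $t$ the automaton $\C$ is in a
checking state $(R_t,S,x)$ with $q_t\in S\cup\{x\}$, and that the thread of
$(q_t,t)$ is accepting. Then the run of $\C$ is not accepting. Indeed, if this
thread ever belongs to the second component, then $\C$ dies at the latest on
the thread's next accepting transition. Otherwise the thread remains the probe
for as long as $\C$ survives, and no further accepting transition of $\C$
occurs.

Let $\mathit{Acc}$ be the event that the run of $\C$ is accepting. For
$t\geq1$, let $\mathcal G_t$ be the $\sigma$-algebra generated by
$\varphi_0,\dots,\varphi_{t-1}$ and by the auxiliary coins of the first $t-1$
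steps. Let $D_t\in\mathcal G_t$ be the event that at time $t-1$ the automaton
is in a checking state with $x=*$.

On $D_t$, the $\sigma$-algebra $\mathcal G_t$ determines whether $\C$ survives
until time $t$ and, if so, its set $S$ at that time. If it survives, then
either $q_t\in S$, or $q_t$ is drawn as the new probe with probability at least
$1/(n+1)$. The thread of $(q_t,t)$ is independent of $\mathcal G_t$ and of this
draw. Therefore
\[
 \Pr[\mathit{Acc}\mid\mathcal G_t]\leq 1-\frac{\rho}{n+1}\qquad\text{on $D_t$.}
\]
The $\sigma$-algebras $\mathcal G_t$ increase, and $\mathit{Acc}$ belongs to
the $\sigma$-algebra generated by their union. By L\'evy's zero--one law
\cite[Theorem~14.2]{williams}, $\Pr[\mathit{Acc}\mid\mathcal G_t]$ tends to $1$
almost surely on $\mathit{Acc}$. But on $\mathit{Acc}$ the event $D_t$ holds
for infinitely many $t$. Hence $\Pr[\mathit{Acc}]=0$. \qed
\end{proof}

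It remains to prove the lower bound. Turn $\A_{n,1}$ into a PBA $\A$ by giving
probability $1/2$ to the two $\cpy$-transitions from state $1$, and probability
$1$ to all other transitions. For $X\subseteq[n]$, let
$u_X=\word{1\mapsto X}$. By Lemma~\ref{lem:plain}, there is a plain word $c_X$
that fixes each state outside $X$ and has no path from $X$. Let
$t_X=c_X(\mrk_2\,\rot)^\omega$. Every run that survives $c_X$ continues
deterministically and is accepting. Hence $\A$ rejects $u_Yt_X$ iff
$Y\subseteq X$.

In a PBA for the complement, choose a state $p_X$, reachable from an initial
state over $u_X$, from which $t_X$ is accepted with positive probability. If
$p_X=p_Y$, then this PBA accepts both $u_Yt_X$ and $u_Xt_Y$, and so $X=Y$. It
therefore has at least $2^n$ states. \qed

\end{document}
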